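\documentclass[11pt]{article}

\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\calI}{\mathcal{I}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The approximability of Bayesian persuasion\\with combinatorial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a receiver chooses among exponentially many actions, such as the independent sets of a matroid, the sender's optimal value is NP-hard to approximate within any constant factor. This result requires every recommendation to be an exact best response. We determine what can be achieved when every recommendation need only give the receiver an $\alpha$ fraction of his best posterior utility. For non-negative linear utilities and any number of states, the approximation threshold is exactly $\min\{1/2,\,1-\alpha\}$. A polynomial-time algorithm comes arbitrarily close to it for matroids, intersections of two matroids, and matchings, and exceeding it is NP-hard already for partition matroids. With $d$ states, the losses of both agents can be made arbitrarily small in time $2^{O(d)}$ times a polynomial, whereas under ETH the threshold cannot be exceeded in time $2^{o(d)}$ times a polynomial. For shortest paths, we give a bi-criteria FPTAS when the number of states is constant and rule out every constant-factor guarantee when it is not.
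\end{abstract}

\section{Introduction}
Someone who knows more than a decision maker can steer the decision by choosing what to disclose. In Bayesian persuasion \citep{KG11}, a \emph{sender} commits to a rule that maps the state of nature to a random signal, and a \emph{receiver} acts on the posterior that the signal induces. If the states and actions are listed explicitly, the best rule is the solution of a linear program (LP). Often, however, the receiver assembles his action from many elements. He builds a portfolio, staffs a committee, assigns workers to jobs, or picks a route. The LP is then exponentially large, and \citet[Open Question 2.8]{D17} asked when persuasion remains tractable.

\citet{FS22} took up this question. They proved that no constant-factor approximation exists for uniform, partition, or graphic matroids, or for paths, unless $\mathrm{P}=\mathrm{NP}$. They also gave two positive results. One covers matroids with a constant number of states, under a non-degeneracy assumption. The other allows many states but only guarantees CCE-persuasiveness: on average, following the recommendations is no worse than ignoring the sender. A particular CCE-persuasive recommendation may be worthless to a receiver who has seen it. These results leave open whether, with many states, an efficient sender can guarantee anything while giving advice that is always nearly right.

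We study this question in the form that is usual for combinatorial optimization. A scheme is \emph{$\alpha$-persuasive} if every recommended action is an $\alpha$-approximate solution of the receiver's problem under the posterior that it induces. For example, an investor might accept any portfolio whose expected return is within five percent of the best one. We compare the sender's value with that of the best \emph{exactly} persuasive scheme.

There is an obvious strategy for a portfolio of many stocks. The sender reveals the state, fills an $\alpha$ fraction of the portfolio with the investor's favorites, and fills the rest with her own. The strategy breaks down under general constraints. If one seat on a committee matters most to both agents, the seat cannot be shared, and the sender can win it only by withholding information. She must then decide which states to pool, and this is the hard part of the problem.

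\subsection{Our Results}
Call a scheme an $(\alpha,\beta)$-approximation if it is $\alpha$-persuasive and earns a $\beta$ fraction of the exactly persuasive optimum. Utilities are linear and non-negative, $d$ is the number of states, and $N$ is the input length.

First, we find the exact limit of polynomial-time algorithms. For every constant $\alpha\in(0,1)$, it is
\[
\beta^*(\alpha)=\min\{1/2,\ 1-\alpha\}.
\]
An $(\alpha,\beta)$-approximation can be computed for every $\beta<\beta^*(\alpha)$ under any matroid, matroid intersection, or matching constraint (Theorem~\ref{thm:main}). The algorithm needs no bound on $d$ and no non-degeneracy assumption. To our knowledge, it is the first constant-factor guarantee for these constraints that allows many states and controls the receiver's loss after every signal. For every $\beta>\beta^*(\alpha)$, the task is NP-hard even for partition matroids (Theorems~\ref{thm:share} and~\ref{thm:half}). So any constant slack removes the inapproximability found by \citet{FS22}, but no constant slack lets the sender guarantee more than half. For uniform matroids, the limit is $1-\alpha$ (Theorem~\ref{thm:share} and Proposition~\ref{prop:uniform}).

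The algorithm rests on a dichotomy for each optimal signal. If a few elements carry much of the sender's value, we guess them and let an LP find a large pool of states in which they can be recommended. Otherwise, we break the signal into pools of constantly many states. This may change the receiver's preferences completely, but it keeps the sender's value spread over many elements, which is enough to share the action. The constant $1/2$ reflects the need to choose between large and small pools.

Next, we determine how many states it takes for this limit to apply. For the same constraints, a $(1-\eps,1-\eps)$-approximation can be computed in time $2^{O(d)}N^{O(1)}$ for each fixed $\eps>0$ (Theorem~\ref{thm:few}). This is polynomial for $d=O(\log N)$. Under the Exponential Time Hypothesis (ETH), no algorithm with running time $2^{o(d)}N^{O(1)}$ exceeds $\beta^*(\alpha)$ for any $\alpha$ (Theorem~\ref{thm:eth}).

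Finally, we treat paths, where both agents minimize costs. Here a $(1+\eps,1+\eps)$-approximation takes time $(N/\eps)^{O(d)}$ (Theorem~\ref{thm:path-alg}). Any constant-factor guarantee is NP-hard, and under ETH it requires an exponent linear in $d$ (Theorem~\ref{thm:path-hard}).

All our algorithms relax persuasiveness. In particular, we do not address exactly persuasive schemes for paths with a constant number of states. The exponent of the running time in Theorem~\ref{thm:main} grows quickly as $\beta$ approaches $\beta^*(\alpha)$.

\subsection{Related Work}
The algorithmic study of persuasion began with \citet{DX16}. The closest line of work concerns public persuasion with no externalities, which \citet{FS22} identified with a special partition matroid constraint. \citet{DX17} proved that it has no constant-factor approximation. \citet{Xu20} and \citet{CCG20} then studied bi-criteria approximation, with an additive slack for each receiver and payoffs in a fixed interval. In that model, a posterior can be replaced by a small sample of states, as in \citet{Cheng15}, and quasi-polynomial time is both sufficient and, under ETH, necessary in general \citep{CCG20}.

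Our slack is relative to the receiver's total posterior utility, which may be far smaller than his payoffs in single states. The two models are incomparable, and sampling does not preserve incentives in ours. We borrow the sampling idea but use it only on the sender's side. Multiplicative relaxations of incentives also appear in contract design \citep{DRT21}. \citet{YZ24} study a different model, in which the receiver picks an approximate best response adversarially.

Our algorithms use standard tools for optimization with two objectives \citep{RG96,CVZ11,GRSZ14}. The grids in Section~\ref{sec:few} are related to approximation sets in parametric optimization \citep{HHRT22}, and one of them is scaled by the factorization of \citet{Loz69}. Our reduction uses the smoothing device of \citet{Kho02}. Covering the prior by many solutions is in the spirit of \citet{FK98}, and error-correcting codes were used for the hardness of persuasion by \citet{CCG20}.

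\section{Problem Settings and Preliminaries}\label{sec:pre}

\paragraph{Notation.}
For weights $a\in\bbR^E_{\ge0}$ and $X\subseteq E$, let $a(X)=\sum_{e\in X}a(e)$. Let $a^{[j]}(X)$ be the total weight of the $j$ heaviest elements of $X$, or $a(X)$ if $|X|<j$. We write $\chi_\theta$ for a unit vector, $\chi_X$ for an indicator vector, and $x^+=\max\{x,0\}$.

\subsection{Basic Setting}
The input consists of a set $\Theta$ of $d$ states, a prior $\mu$ with full support, a set $E$ of $n$ elements, and a family $\calI\subseteq2^E$ of actions. In state $\theta$, action $S$ gives the sender $s_\theta(S)$ and the receiver $r_\theta(S)$, where $s_\theta,r_\theta$ are non-negative rational weights on $E$. For $z\in\bbR^\Theta_{\ge0}$, put
\[
s_z=\sum_\theta z_\theta s_\theta,\qquad r_z=\sum_\theta z_\theta r_\theta,\qquad V(z)=\max_{S\in\calI}r_z(S).
\]
A \emph{signal} is a pair $(z,S)$. Here $S$ is the recommended action, and $z_\theta$ is the probability that the state is $\theta$ and this signal is sent. The posterior is thus proportional to $z$. A \emph{scheme} is a finite list of signals whose vectors sum to $\mu$. Its \emph{value} is the sum of $s_z(S)$ over its signals.

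\begin{definition}
A signal $(z,S)$ is \emph{$\alpha$-obedient} if $r_z(S)\ge\alpha V(z)$. A scheme is \emph{$\alpha$-persuasive} if all its signals are $\alpha$-obedient. Let $\opt$ be the largest value of a $1$-persuasive scheme. An \emph{$(\alpha,\beta)$-approximation} is an $\alpha$-persuasive scheme of value at least $\beta\cdot\opt$.
\end{definition}

The function $V$ is monotone, positively homogeneous, and subadditive. Hence scaling a signal, or merging two signals with the same action, preserves $\alpha$-obedience. It also suffices to find signals whose vectors sum to at most $\mu$, because the remaining mass can be sent as one more signal with a best response.

\subsection{Packing Constraints}
We call $\calI$ a \emph{packing constraint} if it consists of the independent sets of a matroid, the common independent sets of two matroids, or the matchings of a graph. Matroids are given by independence oracles. These classes are closed under deleting elements and under contracting a feasible set. Linear optimization and separation over their polytopes take polynomial time \citep{GLS88}. We need three further facts, all essentially known, which we prove in Appendix~\ref{app:pre}.

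\begin{lemma}\label{lem:exchange}
For $F,J\in\calI$, there is $Z\subseteq J$ with $|Z|\le2|F|$ such that $J\setminus Z$ is disjoint from $F$ and $F\cup(J\setminus Z)\in\calI$.
\end{lemma}

\begin{lemma}\label{lem:round}
For every $\delta\in(0,1)$, there is a constant $c_\delta\ge1$ with the following property. Let $y$ be a convex combination of indicator vectors of actions that contain a set $F$, and let $w,s$ be non-negative weights. One can find in polynomial time an action $I\supseteq F$ such that
\[
a(I)\ge(1-\delta)\,a^\top y-c_\delta\max_{e\notin F}a(e)\qquad\text{for both }a\in\{w,s\}.
\]
\end{lemma}

\begin{lemma}\label{lem:two}
Fix $\delta\in(0,1)$. Given non-negative weights $w,s$ and a number $b\le\max_{J\in\calI}w(J)$, one can find in polynomial time an action $I$ with $w(I)\ge(1-\delta)b$ and $s(I)\ge(1-\delta)\max\{s(J)\mid J\in\calI,\ w(J)\ge b\}$.
\end{lemma}

For a single matroid, these procedures and all our algorithms are deterministic. For the other two classes they are randomized, always correct, and polynomial in expectation.

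\subsection{Minimization Setting with Path Constraints}
Under a path constraint, $\calI$ is the set of origin--destination paths of a directed graph, and $s_\theta,r_\theta$ are costs. Now $V(z)=\min_{S\in\calI}r_z(S)$, and $\opt$ is the least expected cost for the sender of a $1$-persuasive scheme. For $\alpha,\beta\ge1$, a signal is $\alpha$-obedient if $r_z(S)\le\alpha V(z)$. An $(\alpha,\beta)$-approximation is an $\alpha$-persuasive scheme of cost at most $\beta\cdot\opt$.

\section{Hardness Results}\label{sec:hard}
All our lower bounds for matroids come from one gadget. The partition matroids below have capacity one in each part. Such a matroid is the graphic matroid of a multigraph and is also the family of matchings of a forest of stars, so the bounds hold for these constraints too.

\subsection{A Gadget from Label Cover}
A label cover instance is a bipartite multigraph with sides $A,B$, no isolated vertices, and the same degree $D$ at every $a\in A$. Each edge $e$, with endpoint $b_e\in B$, carries a map $\pi_e\colon\Sigma_A\to\Sigma_B$. A labeling $(\sigma_a),(\tau_b)$ satisfies an edge $e=(a,b)$ if $\pi_e(\sigma_a)=\tau_b$. The \emph{value} of the instance is the largest fraction of edges that a labeling satisfies. The instance is \emph{$\kappa$-smooth} if, for every $a$ and all $\sigma\ne\sigma'$, at most a $\kappa$ fraction of the edges at $a$ have $\pi_e(\sigma)=\pi_e(\sigma')$. The following is a standard consequence of known results (Appendix~\ref{app:lc}).

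\begin{proposition}\label{prop:lc}
For all constants $\kappa,\eps_0>0$, it is NP-hard to distinguish $\kappa$-smooth instances of value $1$ from those of value at most $\eps_0$. Under ETH, they cannot be distinguished in time $f(M)\cdot(|\Sigma_A||\Sigma_B|)^{O(1)}$ for any computable $f$, where $M$ is the number of edges.
\end{proposition}

Given $\delta\in(0,1)$, set
\[
m=\lceil8/\delta\rceil,\qquad\eta=2/m,\qquad\kappa=1/m^2,\qquad q=4^{m^2},\qquad\eps_0=\delta\eta/(2q^2m^2),
\]
and take a $\kappa$-smooth instance with $|\Sigma_B|\ge2$. Let $\ell=\lceil\log_2|\Sigma_B|\rceil$. Choose a code $C\colon\Sigma_B\to\bbZ_q^\ell$ in which any two codewords agree in at most $\kappa\ell$ positions. The greedy procedure finds one in polynomial time, since each codeword excludes at most $2^\ell q^{(1-\kappa)\ell}=q^\ell/2^\ell$ words.

The states are the triples $(b,j,x)\in B\times[\ell]\times\bbZ_q$. Their prior is $\mu(b,j,x)=\nu(b)/(\ell q)$, where $\nu(b)$ is the fraction of edges that meet $b$. The $q$ states with the same $(b,j)$ form a \emph{block}. For a block $g$, write $z(g)=\sum_{\theta\in g}z_\theta$, and define
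\[
U(z)=\max_g\,z(g)/\mu(g).
\]
This quantity is large when $z$ is concentrated on few blocks.

A \emph{test at $a$} is a triple $(a,\sigma,c)$ with $\sigma\in\Sigma_A$ and $c\in\bbZ_q$. Its \emph{score} in state $\theta=(b,j,x)$ is
\[
p_\theta(a,\sigma,c)=\frac{\#\{\text{edges }e\text{ between }a\text{ and }b\mid C(\pi_e(\sigma))_j+c=x\}}{D\,\nu(b)},
\]
and $p_z=\sum_\theta z_\theta p_\theta$. The next lemma says that many tests can have scores close to $U(z)$ only if the instance has a good labeling. The shifts $c$ let one good labeling cover the whole prior. The proof is in Appendix~\ref{app:gap}.

\begin{lemma}\label{lem:gap}
The following hold for every $z\in\bbR^\Theta_{\ge0}$.
\begin{enumerate}
\item[(a)] We have $\|z\|_1\le U(z)$, and every test has score at most $U(z)$ under $p_z$. A set with at most one test at each $a$ has total score at most $|A|\,\|z\|_1$.
\item[(b)] If the instance has value $1$, then $\mu=\sum_{c\in\bbZ_q}z^c$, where $\|z^c\|_1=U(z^c)=1/q$ and every $a$ has a test with score $1/q$ under $p_{z^c}$.
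\item[(c)] If the instance has value at most $\eps_0$, then every set of at most $|A|$ tests has total score at most $\delta|A|\,U(z)$.
\end{enumerate}
\end{lemma}

A \emph{guard} for block $g$ is an element that gives the sender nothing. It gives the receiver $1/\mu(g)$ in the states of $g$ and $0$ elsewhere. Under $r_z$, the best guard is worth $U(z)$.

\subsection{Uniform and Partition Matroid Constraints}

\begin{theorem}\label{thm:share}
For all constants $\alpha\in(0,1]$ and $\beta>1-\alpha$, it is NP-hard to compute an $(\alpha,\beta)$-approximation under a uniform matroid constraint, and also under a partition matroid constraint. This holds even if the sender's utility does not depend on the state.
\end{theorem}

\begin{proof}
Choose $\delta$ with $1-\alpha+\delta<\beta$. For each $a\in A$, create a part that contains the tests at $a$ and one guard for every block. A test gives the receiver its score and gives the sender $1/|A|$. The constraint is either one element from each part or any $|A|$ elements. In both cases, $V(z)=|A|\,U(z)$ by Lemma~\ref{lem:gap}(a).

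If the label cover instance has value $1$, the vectors $z^c$ and the tests of Lemma~\ref{lem:gap}(b) form a $1$-persuasive scheme of value $1$. Suppose instead that the value is at most $\eps_0$. Let $(z,S)$ be $\alpha$-obedient with $z\ne0$, and let $S$ contain $\rho|A|$ tests. By Lemma~\ref{lem:gap}(c),
\[
\alpha|A|\,U(z)\le r_z(S)\le(1-\rho)|A|\,U(z)+\delta|A|\,U(z).
\]
So $\rho\le1-\alpha+\delta$, and every $\alpha$-persuasive scheme has value less than $\beta$. The value of an $(\alpha,\beta)$-approximation therefore distinguishes the two cases.
\end{proof}

A single indivisible element creates a second barrier, which does not fade as $\alpha$ decreases.

\begin{theorem}\label{thm:half}
For all constants $\alpha\in(0,1]$ and $\beta>1/2$, it is NP-hard to compute an $(\alpha,\beta)$-approximation under a partition matroid constraint.
\end{theorem}

\begin{proof}
Choose $\delta$ with $1+\delta/\alpha<2\beta$. For each $a$, create a part that contains only the tests at $a$. A test now gives the receiver nothing and gives the sender its score divided by $|A|$. One more part contains a guard for every block and an element $e^*$, which gives both agents $1$ in every state. Then $V(z)=U(z)$.

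If the instance has value $1$, recommend under $z^c$ the element $e^*$ and the tests of Lemma~\ref{lem:gap}(b). This scheme is $1$-persuasive and has value $2$. Suppose instead that the value is at most $\eps_0$, and let $(z,S)$ be $\alpha$-obedient. If $e^*\notin S$, then $s_z(S)\le\|z\|_1$ by Lemma~\ref{lem:gap}(a). If $e^*\in S$, obedience means $\|z\|_1\ge\alpha U(z)$, and Lemma~\ref{lem:gap}(c) gives
\[
s_z(S)\le\|z\|_1+\delta U(z)\le(1+\delta/\alpha)\|z\|_1.
\]
So every $\alpha$-persuasive scheme has value at most $1+\delta/\alpha<2\beta$.
\end{proof}

Because of the code, these reductions use very few states.

\begin{theorem}\label{thm:eth}
Assume ETH. None of the problems in Theorems~\ref{thm:share} and~\ref{thm:half} can be solved in time $2^{o(d)}N^{O(1)}$.
\end{theorem}

\begin{proof}
The instances have $d=q|B|\ell\le qM\lceil\log_2|\Sigma_B|\rceil$ and $N=(M|\Sigma_A||\Sigma_B|)^{O(1)}$. Suppose that the running time is $2^{d/\omega(d)}N^{O(1)}$, where, as usual, $\omega$ is computable, non-decreasing, and unbounded. If $\omega(d)\ge qM$, the first factor is at most $2|\Sigma_B|$. Otherwise, $d$ is bounded by a computable function of $M$. This contradicts Proposition~\ref{prop:lc}.
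\end{proof}

\begin{remark}
Some exchange property of $\calI$ is needed for any constant guarantee, even when linear optimization over $\calI$ is easy. Let an action be either a single guard or a set with at most one test at each $a$. Let a test give the receiver its score divided by $|A|$ and the sender $1/|A|$. If the instance has value $1$, then $\opt=1$. If its value is at most $\eps_0$ and $\delta<\alpha$, no test can ever be recommended. So an $(\alpha,\beta)$-approximation is NP-hard for all constants $\alpha,\beta>0$.
\end{remark}

\subsection{Path Constraints}
Costs cannot be shared in the way that utilities can, and no constant slack helps. The proof, a reduction from the clique problem, is in Appendix~\ref{app:path}.

\begin{theorem}\label{thm:path-hard}
For all constants $\alpha,\beta\ge1$, it is NP-hard to compute an $(\alpha,\beta)$-approximation under a path constraint, even in series-parallel graphs. Under ETH, it cannot be done in time $f(d)N^{o(d)}$ for any computable $f$.
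\end{theorem}

\section{Polynomial-time Algorithm for Any Number of States}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$ and $\eps\in(0,1)$. Under any packing constraint, an $(\alpha,\ \min\{1/2,1-\alpha\}-\eps)$-approximation can be computed in polynomial time.
\end{theorem}

Let $\delta=\eps/9$ and $\gamma=\min\{1/2,\,1-\alpha-4\delta\}$. We may assume $\gamma>5\delta$, since otherwise the promised ratio is not positive. It suffices to compute a $(1-\gamma-4\delta,\ \gamma-5\delta)$-approximation. We use the constants
\[
L=\lceil2/\delta\rceil,\qquad m=\lceil c_\delta/\delta\rceil\cdot3^L,\qquad K=m\cdot7^L,\qquad t=\lceil8m/\delta^2\rceil.
\]
Call a signal $(z,S)$ \emph{concentrated} if $s_z^{[m]}(S)\ge\gamma\,s_z(S)$, and \emph{diffuse} otherwise. We describe one polynomial-size family of substitutes for each kind.

\subsection{Concentrated Signals}
Obedience is not a linear condition until the whole action is fixed, and there are too many actions to try. It turns out that constantly many elements suffice to certify approximate obedience.

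An \emph{anchor} is a pair $(H,T)$, where $H$ is a sequence of at most $2K$ distinct elements, $T$ is a set of at most $m$ elements, and $H\cup T\in\calI$. Let $H_i$ be the set of the first $\min\{i,|H|\}$ entries of $H$. Define the cone
\[
\mathcal{C}(H)=\bigl\{z\in\bbR^\Theta_{\ge0}\ \big|\ r_z(J)\le r_z(H_{2|J|})\text{ for all }J\in\calI\text{ with }|J|\le K\bigr\}.
\]
There are polynomially many anchors, and each cone has polynomially many inequalities.

\begin{lemma}\label{lem:anchor}
\begin{enumerate}
\item[(a)] If $(z,S)$ is $1$-obedient and $H$ lists the $\min\{2K,|S|\}$ heaviest elements of $S$ under $r_z$ in non-increasing order, then $z\in\mathcal{C}(H)$.
\item[(b)] If $(H,T)$ is an anchor and $z\in\mathcal{C}(H)$, then some action $I\supseteq T$ has $r_z(I)\ge(1-\delta)V(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J\in\calI$ with $|J|\le K$. By Lemma~\ref{lem:exchange}, we can exchange a set $Z\subseteq S$ of size at most $2|J|$ for $J$. Since $S$ is a best response, $r_z(J)\le r_z(Z)\le r_z(H_{2|J|})$.

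(b) Let $R$ be a best response, sorted by non-increasing $r_z$. The $L$ ranges of positions $(j,7j]$ with $j=m\cdot7^i$ and $0\le i<L$ are disjoint. So for one such $j$, the elements of $R$ in this range weigh at most $\delta V(z)$. Let $R_1$ be the first $j$ elements of $R$, and let $R'=R\setminus R_1$. Any $6j$ elements of $R'$ weigh at most $\delta V(z)$.

The action $F=H_{2j}\cup T$ has at most $3j$ elements, and $r_z(F)\ge r_z(R_1)$ because $z\in\mathcal{C}(H)$. Lemma~\ref{lem:exchange} gives an action $I=F\cup(R'\setminus Z)$, a disjoint union, with $|Z|\le6j$. Thus $r_z(I)\ge r_z(R_1)+r_z(R')-\delta V(z)$.
\end{proof}

\subsection{Diffuse Signals}
The next lemma is where the ratio $\min\{1/2,1-\alpha\}$ arises. It holds for \emph{arbitrary} weights of the receiver.

\begin{lemma}\label{lem:share}
Let $w,s$ be non-negative weights, let $W=\max_{J\in\calI}w(J)$, and let $S\in\calI$. There is an action $I$ with
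\[
w(I)\ge(1-\gamma-3\delta)W\quad\text{and}\quad s(I)\ge(\gamma-3\delta)\,s(S)-\bigl(s^{[m]}(S)-\gamma\,s(S)\bigr)^+.
\]
\end{lemma}

\begin{proof}
Let $R$ be an action with $w(R)=W$. If $W=0$, take $I=S$, and if $s(S)=0$, take $I=R$. Otherwise, scale the weights so that $W=s(S)=1$. Sort $R$ by $w$ and $S$ by $s$, both in non-increasing order.

Consider the $L$ disjoint ranges of positions $(j,3j]$ with $j=\lceil c_\delta/\delta\rceil\cdot3^i$ and $0\le i<L$. In each of the two lists, fewer than $1/\delta$ ranges weigh more than $\delta$. Fix $j\le m$ whose range weighs at most $\delta$ in both. Let $R_1$ and $S_1$ be the first $j$ elements of the lists, and let $R'$ and $S'$ be the rest. Every element of $R'$ has $w$-weight at most $1/j\le\delta/c_\delta$, and any $2j$ of them weigh at most $\delta$ in total. The same holds for $S'$ and $s$. Put $x=w(R_1)$ and $h=s(S_1)\le s^{[m]}(S)$.

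For each $f\in[0,1]$, we construct two actions. The first keeps the receiver's heavy elements. By Lemma~\ref{lem:exchange}, there is an action $J=R_1\cup(S'\setminus Z)$ with $|Z|\le2j$. Apply Lemma~\ref{lem:round} to $F=R_1$ and $y=(1-f)\chi_R+f\chi_J$, with $w$ set to zero outside $R$ and $s$ set to zero outside $S'$. For these weights, $w^\top y\ge1-f(1-x)$ and $s^\top y\ge f(1-h)-\delta$. Both products are at most $1$, so rounding loses at most $2\delta$ in each. We obtain an action $I_1(f)$ with
\[
w(I_1(f))\ge1-f(1-x)-2\delta,\qquad s(I_1(f))\ge f(1-h)-3\delta.
\]
The second keeps the sender's heavy elements. Take an action $J=S_1\cup(R'\setminus Z)$ with $|Z|\le2j$. Apply Lemma~\ref{lem:round} to $F=S_1$ and $y=(1-f)\chi_J+f\chi_S$, with $w$ set to zero outside $R'$ and $s$ set to zero outside $S$. In the same way, we obtain an action $I_2(f)$ with
\[
w(I_2(f))\ge(1-f)(1-x)-3\delta,\qquad s(I_2(f))\ge h+f(1-h)-2\delta.
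\]

Suppose that $x\ge\gamma$. Since $\gamma\le1/2$, we may take $f=\gamma/(1-\gamma)$. Then $f(1-x)\le\gamma$ and $f(1-h)=\gamma-f(h-\gamma)\ge\gamma-(h-\gamma)^+$. So $I_1(f)$ has the required properties.

Suppose that $x<\gamma$. Put $f_1=\gamma/(1-x)$ and $f_2=(\gamma-x)/(1-x)$, both in $[0,1]$. The actions $I_1(f_1)$ and $I_2(f_2)$ both have $w$-weight at least $1-\gamma-3\delta$. Moreover, $(1-\gamma)f_1+\gamma f_2=\gamma$, and hence
\[
(1-\gamma)\,s(I_1(f_1))+\gamma\,s(I_2(f_2))\ge\gamma h+\gamma(1-h)-3\delta=\gamma-3\delta.
\]
So one of them has the required properties.
\end{proof}

An \emph{atom} is a vector $\chi_\theta/u$, where $u=2^is_\theta(e)>0$ for some $e\in E$ and some integer $0\le i\le\lceil\log_2n\rceil$. Let $\calZ$ be the set of sums of $t$ atoms. It has polynomial size. For $v\in\calZ$, let $I(v)$ be the action that Lemma~\ref{lem:two} returns for $w=r_v$, $s=s_v$, and $b=(1-\gamma-3\delta)V(v)$. The signal $(v,I(v))$ is $(1-\gamma-4\delta)$-obedient.

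\begin{lemma}\label{lem:sample}
If $(z,S)$ is diffuse, there are coefficients $\lambda_v\ge0$ with
\[
\sum_{v\in\calZ}\lambda_vv\le z\quad\text{and}\quad\sum_{v\in\calZ}\lambda_v\,s_v(I(v))\ge(\gamma-5\delta)\,s_z(S).
\]
\end{lemma}

\begin{proof}
A diffuse signal has $s_z(S)>0$, so we may scale $z$ to get $s_z(S)=1$. Let $\Theta'=\{\theta\mid s_\theta(S)>0\}$. For $\theta\in\Theta'$, the number $s_\theta(S)$ lies between $\max_{e\in S}s_\theta(e)$ and $n$ times that value. Hence there is an atom $\chi_\theta/u_\theta$ with $s_\theta(S)\le u_\theta\le2s_\theta(S)$. Put $Q=\sum_{\theta\in\Theta'}z_\theta u_\theta\in[1,2]$. Draw $\theta_1,\dots,\theta_t\in\Theta'$ independently with probabilities $z_\theta u_\theta/Q$, and let
\[
\zeta=\frac Qt\sum_{i=1}^t\frac{\chi_{\theta_i}}{u_{\theta_i}}.
\]
Then $\zeta$ is a multiple of a member of $\calZ$, and $\bbE\zeta$ equals $z$ on $\Theta'$ and vanishes elsewhere.

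For $X\subseteq S$, the variable $s_\zeta(X)$ has mean $s_z(X)$ and is a sum of $t$ independent terms in $[0,2/t]$. Its variance is therefore at most $2s_z(X)/t$. It follows that
\[
\bbE|s_\zeta(S)-1|\le\sqrt{2/t}\qquad\text{and}\qquad\bbE\Delta^2\le2/t,\quad\text{where }\Delta^2=\sum_{e\in S}(s_\zeta(e)-s_z(e))^2.
\]
By the Cauchy--Schwarz inequality, $s_\zeta^{[m]}(S)\le s_z^{[m]}(S)+\sqrt m\,\Delta\le\gamma+\sqrt m\,\Delta$. Consequently,
\[
\bbE\bigl(s_\zeta^{[m]}(S)-\gamma\,s_\zeta(S)\bigr)^+\le\sqrt{2m/t}+\sqrt{2/t}\le\delta.
\]
Write $\zeta=(Q/t)v$ with $v\in\calZ$. Lemma~\ref{lem:share}, applied to $r_\zeta$, $s_\zeta$, and $S$, together with the guarantee of Lemma~\ref{lem:two}, gives
\[
\bbE\,s_\zeta(I(v))\ge(1-\delta)(\gamma-3\delta-\delta)\ge\gamma-5\delta.
\]
The coefficients $\lambda_v=(Q/t)\Pr[\zeta=(Q/t)v]$ prove the lemma.
\end{proof}

\subsection{Combining the Two Families}
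Algorithm~\ref{alg:main} distributes the prior between the two families by solving the following LP. It has one vector $z^{H,T}$ for each anchor and one scalar $\lambda_v$ for each $v\in\calZ$.
\begin{equation}\label{eq:lp}
\begin{aligned}
&\text{maximize}&&\sum_{(H,T)}s_{z^{H,T}}(T)+\sum_{v\in\calZ}\lambda_v\,s_v(I(v))\\
&\text{subject to}&&\sum_{(H,T)}z^{H,T}+\sum_{v\in\calZ}\lambda_vv\le\mu,\qquad z^{H,T}\in\mathcal{C}(H),\qquad\lambda_v\ge0.
\end{aligned}
\end{equation}

\begin{algorithm}[tb]
\caption{Persuasion under a packing constraint with any number of states}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute $I(v)$ for every $v\in\calZ$, and solve LP \eqref{eq:lp}.
\FOR{each anchor $(H,T)$ with $z=z^{H,T}\ne0$}
\STATE Add the signal $(z,I)$, where $I$ maximizes $r_z$ among the actions that contain $T$.
\ENDFOR
\FOR{each $v\in\calZ$ with $\lambda_v>0$}
\STATE Add the signal $(\lambda_vv,I(v))$.
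\ENDFOR
\STATE Add one signal that recommends a best response to the unused part of $\mu$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The LP has polynomial size. By Lemma~\ref{lem:anchor}(b) and the choice of $I(v)$, the output is $(1-\gamma-4\delta)$-persuasive. Its value is at least the optimum of the LP.

To bound this optimum, take each signal $(z,S)$ of an optimal $1$-persuasive scheme. If it is concentrated, let $T$ be the $\min\{m,|S|\}$ heaviest elements of $S$ under $s_z$, and let $H$ be as in Lemma~\ref{lem:anchor}(a). Add $z$ to $z^{H,T}$. This keeps $z^{H,T}$ in its cone and contributes at least $\gamma\,s_z(S)$ to the objective. If the signal is diffuse, add the coefficients from Lemma~\ref{lem:sample} to $\lambda$. The result is a feasible solution of value at least $(\gamma-5\delta)\opt$.
\end{proof}

For uniform matroids, the obvious strategy matches Theorem~\ref{thm:share}.

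\begin{proposition}\label{prop:uniform}
Fix $\alpha,\eps\in(0,1)$. Under a uniform matroid constraint, an $(\alpha,1-\alpha-\eps)$-approximation can be computed in polynomial time.
\end{proposition}

\begin{proof}
If the rank $k$ is less than $1/\eps$, there are polynomially many actions, and the standard LP gives an optimal scheme. Otherwise, reveal the state. Recommend the receiver's $\lceil\alpha k\rceil$ best elements together with the sender's $k-\lceil\alpha k\rceil$ best elements. In every state, the receiver gets at least an $\alpha$ fraction of his maximum, and the sender gets at least a $1-\alpha-1/k$ fraction of hers.
\end{proof}

\section{Approximation Schemes for Few States}\label{sec:few}
With few states, we can round each signal at random to a grid. Unbiased rounding preserves the prior and the sender's value exactly, so the grid only has to resolve the receiver's utility. We never enumerate best responses.

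\subsection{Packing Constraints}

\begin{theorem}\label{thm:few}
Under any packing constraint, a $(1-\eps,1-\eps)$-approximation can be computed in time $(2/\eps)^{O(d)}N^{O(1)}$, where the exponent of $N$ depends only on $\eps\in(0,1)$.
\end{theorem}

\begin{proof}
A state with $V(\chi_\theta)=0$ does not affect obedience. It is optimal to reveal it and recommend the sender's favorite action, so we may assume that there is no such state. Then $P=\{z\ge0\mid V(z)\le1\}$ is a polytope with a polynomial-time separation oracle.

We first find a positive vector $u\in P$ such that
\begin{equation}\label{eq:scale}
\sum_\theta z_\theta/u_\theta\le2d\qquad\text{for all }z\in P.
\end{equation}
Start with $u_\theta=1/(dV(\chi_\theta))$, which lies in $P$ by subadditivity. While some vertex $z$ of $P$ violates \eqref{eq:scale}, find one by linear programming and replace $u$ by $(1-\frac1{4d})u+\frac1{4d}z$. This multiplies $\prod_\theta u_\theta$ by at least $(1-\frac1{4d})^d(1+\frac{2d}{4d})\ge\frac98$. Every point of $P$ has $z_\theta\le1/V(\chi_\theta)$, so the product can grow by a factor of at most $d^d$. The process therefore stops after $O(d\log d)$ updates.

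Let $\delta=\eps/3$. The grid consists of the nonzero vectors $(\delta k_\theta u_\theta)_\theta$ with non-negative integers $k_\theta$ whose sum is at most $2d/\delta+d$. It has at most $(\mathrm{e}(2/\delta+2))^d$ points. For each grid point $v$, obtain $I(v)$ from Lemma~\ref{lem:two} with $w=r_v$, $s=s_v$, and $b=(1-2\delta)V(v)$. The signal $(v,I(v))$ is $(1-\eps)$-obedient. We output the signals $(\lambda_vv,I(v))$, where $\lambda\ge0$ maximizes $\sum_v\lambda_vs_v(I(v))$ subject to $\sum_v\lambda_vv\le\mu$.

Let $(z,S)$ be a signal of an optimal scheme, scaled so that $V(z)=r_z(S)=1$. Round each $z_\theta$ to an adjacent multiple of $\delta u_\theta$ so that the result $v$ has expectation $z$. Since $V(u)\le1$, every outcome satisfies $r_v(S)\ge1-\delta$ and $V(v)\le1+\delta$. By \eqref{eq:scale}, it is a grid point. Thus $r_v(S)\ge(1-2\delta)V(v)$, and so $s_v(I(v))\ge(1-\delta)s_v(S)$. Taking expectations, undoing the scaling, and summing over the signals gives a feasible $\lambda$ of value at least $(1-\delta)\opt$.
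\end{proof}

\subsection{Path Constraints}
The number of paths that are shortest for some posterior can be $n^{\Omega(\log n)}$ even with two states \citep{Car83}, which is why the method of \citet{FS22} does not extend to paths. A geometric grid avoids this obstacle.

\begin{theorem}\label{thm:path-alg}
Under a path constraint, a $(1+\eps,1+\eps)$-approximation can be computed in time $(N/\eps)^{O(d)}$ for every $\eps\in(0,1)$.
\end{theorem}

\begin{proof}
Scale the receiver's costs by a common factor so that they are integers of size at most $W\ge1$. For a path $S$, the vectors $z$ for which $(z,S)$ is $1$-obedient form a pointed polyhedral cone. By Cramer's rule, its extreme rays are spanned by integer vectors with entries at most $\Lambda=d!\,(nW)^d$. Splitting signals along these rays, we may assume that every signal of an optimal scheme is a multiple of such a vector.

Let $\delta=\eps/3$. The grid consists of the nonzero vectors whose entries are $0$ or powers of $1+\delta$ in $[1,(1+\delta)\Lambda]$. It has $(N/\eps)^{O(d)}$ points. For each grid point $v$, run the FPTAS for restricted shortest paths \citep{LR01}. It returns a path $I(v)$ with $r_v(I(v))\le(1+\delta)^2V(v)$ whose $s_v$-cost is within a factor $1+\delta$ of the least among such paths. We output the signals $(\lambda_vv,I(v))$, where $\lambda\ge0$ minimizes $\sum_v\lambda_vs_v(I(v))$ subject to $\sum_v\lambda_vv=\mu$. They are $(1+\eps)$-obedient.

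Let $(z,S)$ be $1$-obedient with entries in $\{0,1,\dots,\Lambda\}$. Round each nonzero entry to an adjacent power of $1+\delta$ so that the result $v$ has expectation $z$. Every outcome satisfies $z/(1+\delta)\le v\le(1+\delta)z$. Hence $r_v(S)\le(1+\delta)V(z)\le(1+\delta)^2V(v)$, and so $s_v(I(v))\le(1+\delta)s_v(S)$. As before, this gives a feasible $\lambda$ of cost at most $(1+\delta)\opt$.
\end{proof}

\appendix
\section{Omitted Details of Preliminaries}\label{app:pre}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For matchings, let $Z$ be the set of edges of $J$ that share a vertex with an edge of $F$. In a matroid, the augmentation axiom gives $J_1\subseteq J\setminus F$ such that $F\cup J_1$ is independent and $|F|+|J_1|\ge|J|$. So $Z=J\setminus J_1$ has at most $|F|$ elements. For two matroids, take the union of the two sets $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
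After contracting $F$, we may assume $F=\emptyset$. For a single matroid, we follow \citet{RG96}. Maximize $s^\top x$ over the points $x$ of the independent set polytope with $w^\top x\ge w^\top y$. An optimal vertex of this LP lies on an edge of the polytope. The two ends of an edge differ by adding, removing, or exchanging one element. The end with the larger $w$-weight has $w(I)\ge w^\top y$ and $s(I)\ge s^\top y-\max_es(e)$.

For the other two classes, we use the following theorem of \citet{CVZ11}. For every fixed $\rho\in(0,1/2]$, a polynomial-time procedure rounds any point $y$ of a matroid intersection polytope or a matching polytope to a random feasible set $I$ with $\bbE\chi_I=(1-\rho)y$. Moreover, for weights $a\in[0,1]^E$ and $\xi\in[0,1]$,
\[
\Pr\bigl[a(I)\le(1-\xi)\,\bbE a(I)\bigr]\le\exp\bigl(-\Omega(\rho\,\xi^2\,\bbE a(I))\bigr),
\]
where the implied constant is absolute. Take $\rho=\xi=\delta/2$, and let $c_\delta$ be a sufficiently large multiple of $\delta^{-3}$. The inequality required for $a\in\{w,s\}$ is trivial if $a^\top y\le c_\delta\max_ea(e)$. Otherwise, the tail bound for $a/\max_ea(e)$ shows that it fails with probability at most $1/4$. Repeat the rounding until both inequalities hold.
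\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $J$ attain the maximum, and let $k=\lceil2c_{\delta/2}/\delta\rceil$. If $|J|\le k$, enumeration finds it. Otherwise, guess the sets $F_w$ and $F_s$ of the $k$ heaviest elements of $J$ under $w$ and under $s$, and let $F=F_w\cup F_s$. Delete every $e\notin F$ with $w(e)>\min_{F_w}w$ or $s(e)>\min_{F_s}s$. Maximize $s^\top y$ subject to $w^\top y\ge b$ over the convex hull of the remaining actions that contain $F$.

For $a\in\{w,s\}$, every remaining $e\notin F$ has $a(e)\le a(F)/k\le a^\top y/k$. So Lemma~\ref{lem:round} with accuracy $\delta/2$ gives an action $I$ with $a(I)\ge(1-\delta)a^\top y$ for both weights. Every guess whose LP is feasible thus yields $w(I)\ge(1-\delta)b$, and the correct guess has $s^\top y\ge s(J)$. Among all actions found with $w$-weight at least $(1-\delta)b$, return the one with the largest $s$-weight.
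\end{proof}

\section{Omitted Details of Hardness Results}

\subsection{Smooth Label Cover}\label{app:lc}

\begin{proof}[Proof of Proposition~\ref{prop:lc}]
Consider constraint satisfaction instances with binary constraints, $k$ variables, and alphabet $\Sigma$. For some constant $\rho>0$, it is NP-hard to distinguish satisfiable instances from those in which every assignment violates a $\rho$ fraction of the constraints \citep{ALMSS98}. Under ETH, this cannot be done in time $f(k)|\Sigma|^{O(1)}$ \citep{GLRSW24}, even when there are $O(k)$ constraints \citep{BKM25}.

We may assume that every constraint is satisfiable by itself. Put the constraints on the left, labeled by their satisfying pairs of values (listed with repetitions, so that all have the same alphabet). Put the variables on the right. This is a label cover instance with $D=2$ whose value is $1$ or at most $1-\rho/2$. The parallel repetition theorem of \citet{Rao11} for projection games does not depend on the alphabet size. So a constant number of repetitions reduces the second value to $\eps_0$ and keeps the left degrees equal.

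To obtain smoothness, let $T=\lceil1/\kappa\rceil$. The new left vertices are the tuples $(a_1,\dots,a_T)$, labeled by tuples of labels. For each $i\in[T]$ and each edge $e=(a_i,b)$, join this tuple to the right vertex $(i;a_1,\dots,a_{i-1},b,a_{i+1},\dots,a_T)$. The map on this edge applies $\pi_e$ in coordinate $i$ and the identity elsewhere. A perfect labeling extends coordinatewise. Conversely, once $i$ and the other coordinates are fixed, any labeling induces a labeling of the previous instance, so the value does not increase. Two distinct labels differ in some coordinate $i$, and their images can coincide only on the edges that project this coordinate. Hence the instance is $(1/T)$-smooth.

The number of edges is polynomial in the original number of variables and constraints, and the alphabets have size $|\Sigma|^{O(1)}$. Both claims follow.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gap}}\label{app:gap}
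Let $y(b,j,x)=z_{(b,j,x)}\,\ell/\nu(b)$. Since the block $(b,j)$ has prior mass $\nu(b)/\ell$, we have $\sum_xy(b,j,x)\le U(z)$ for every block. By the definition of scores,
\begin{equation}\label{eq:score}
p_z(a,\sigma,c)=\bbE_e\,\bbE_j\;y\bigl(b_e,\,j,\,C(\pi_e(\sigma))_j+c\bigr),
\end{equation}
where $e$ is a uniform edge at $a$ and $j$ is uniform in $[\ell]$.

\paragraph{Part (a).}
The norm $\|z\|_1$ is the $\mu$-weighted average of the ratios $z(g)/\mu(g)$, so it is at most $U(z)$. Equation~\eqref{eq:score} bounds each score by $U(z)$. In a state $(b,j,x)$, a set with at most one test at each $a$ has total score at most $\deg(b)/(D\nu(b))=|A|$. Summing over the states gives the last claim.

\paragraph{Part (b).}
Let $(\sigma_a),(\tau_b)$ satisfy every edge. Let $z^c$ equal $\mu$ on the states $(b,j,C(\tau_b)_j+c)$ and vanish elsewhere. These vectors sum to $\mu$, and each takes a $1/q$ fraction of every block. By \eqref{eq:score}, the test $(a,\sigma_a,c)$ has score $1/q$ under $p_{z^c}$.

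\paragraph{Part (c).}
We may assume $U(z)=1$. We use the following form of the Johnson bound. Let $\omega$ be a random variable, and let each $y(\omega,\cdot)$ be a non-negative function on $\bbZ_q$ with sum at most $1$. Consider a family of maps $X(\omega)\in\bbZ_q$, any two of which agree with probability at most $2\kappa$. Then fewer than $m$ of them satisfy $\bbE\,y(\omega,X(\omega))\ge\eta$. Indeed, any $m$ maps satisfy
\[
\sum_{i=1}^my(\omega,X_i(\omega))\le1+\#\{i<i'\mid X_i(\omega)=X_{i'}(\omega)\},
\]
and the right-hand side has expectation at most $1+m(m-1)\kappa<2=m\eta$.

Call $\tau\in\Sigma_B$ \emph{popular} at $b$ if $\bbE_j\,y(b,j,C(\tau)_j+c)\ge\eta$ for some $c$. Applying the bound for each $c$ shows that fewer than $qm$ labels are popular at $b$.

Call a test \emph{large} if its score is at least $2\eta$. Fix $a$ and $c$. For $\sigma\ne\sigma'$, the maps $(e,j)\mapsto C(\pi_e(\sigma))_j+c$ and $(e,j)\mapsto C(\pi_e(\sigma'))_j+c$ agree with probability at most $2\kappa$, by smoothness and the choice of $C$. So there are fewer than $qm$ large tests at $a$.

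If $(a,\sigma,c)$ is large, then \eqref{eq:score} shows that $\pi_e(\sigma)$ is popular at $b_e$ for at least an $\eta$ fraction of the edges at $a$. Suppose that a $\rho$ fraction of the vertices in $A$ have a large test. Give each of them the label of one such test, and give each $b$ a uniformly random popular label if it has one. In expectation, this satisfies at least a $\rho\eta/(qm)$ fraction of the edges. Hence $\rho\le\eps_0qm/\eta$.

There are therefore at most $\eps_0q^2m^2|A|/\eta=\delta|A|/2$ large tests, each with score at most $1$. Every other test has score less than $2\eta\le\delta/2$. So any set of at most $|A|$ tests has total score at most $\delta|A|$. \qed

\subsection{Proof for Path Constraints}\label{app:path}

\begin{proof}[Proof of Theorem~\ref{thm:path-hard}]
We reduce from the multicolored clique problem. We are given a graph whose vertices form $k\ge2$ classes, each identified with $[h]$ for some $h\ge2$, and we ask for a clique with one vertex in each class. We may assume that every two classes are joined by an edge. The problem is NP-hard, and under ETH it cannot be solved in time $f(k)h^{o(k)}$ \citep{CHKX06}.

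\paragraph{Reduction.}
Fix an integer $M>\max\{\alpha,2k^2\}$. There are $d=2k+1$ equally likely states, named $0$ and $i^+,i^-$ for $i\in[k]$. For $v\in\{1,\frac32,2,\dots,h\}$, define the linear form
\[
\varphi_{i,v}(z)=M^{2v}z_{i^+}+M^{2(h-v)}z_{i^-}.
\]
We specify the receiver's cost of each arc as a linear form in $z$. The \emph{main route} from the origin to the destination starts with an arc of cost $z_0$. It then passes, in series, through one bundle of parallel arcs for each pair $i<j$. This bundle has an arc of cost $\varphi_{i,v}+\varphi_{j,v'}$ for each edge between vertex $v$ of class $i$ and vertex $v'$ of class $j$. In addition, for each $i$ and each non-integer $v$, a \emph{bypass} of cost $\varphi_{i,v}$ joins the origin directly to the destination. The sender pays $1$ if a bypass is used in state $0$, and nothing otherwise. Parallel arcs can be subdivided if a simple graph is wanted.

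\paragraph{Completeness.}
Let $v_1,\dots,v_k$ be a clique. Put $z_0=1$, $z_{i^+}=M^{-2v_i}$, and $z_{i^-}=M^{-2(h-v_i)}$. Then $\varphi_{i,v}(z)$ equals $2$ for $v=v_i$ and is at least $M$ otherwise. The path that follows the clique costs $1+2k(k-1)<M$, and every other path costs at least $M$. So this path and the vector $z/d\le\mu$ form a $1$-obedient signal that uses all the mass of state $0$. The remaining mass costs the sender nothing, and $\opt=0$.

\paragraph{Soundness.}
Suppose that there is no clique. Then every path $S$ along the main route uses two different vertices $v<v'$ of some class $i$. For every $z$,
\[
V(z)\le\varphi_{i,v+1/2}(z)\le\frac{\varphi_{i,v}(z)+\varphi_{i,v'}(z)}M\le\frac{r_z(S)}M.
\]
If $z_0>0$, then $r_z(S)>0$, so $(z,S)$ is not $\alpha$-obedient. Hence every $\alpha$-persuasive scheme recommends a bypass in state $0$ and costs the sender $1/d$.

An $(\alpha,\beta)$-approximation thus has cost $0$ if and only if there is a clique. The instance has size polynomial in $k$ and $h$, and $d=2k+1$, which proves both claims.
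\end{proof}

\end{document}
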